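\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}
\newcommand{\m}{\mathfrak m}

\begin{document}

\title[Tight cogenerator rings and one-sided Kasch rings]{Tight cogenerator rings and a left Kasch right self-injective ring which is not pseudo-Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guil Asensio, Sahinkaya and Srivastava conjectured that a right cogenerator right $R$-tight ring is right pseudo-Frobenius. We prove this for all rings of cardinality less than $\beth_\omega$ and all algebras of dimension less than $\beth_\omega$, with no hypothesis on the radical. We prove the finitely generated form of their conjecture on Kasch rings for countable rings and countably generated algebras. We also construct a right self-injective left Kasch ring which is not right pseudo-Frobenius.
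\end{abstract}

\maketitle

\section{Introduction.}

\noindent A ring $R$ is right {\it pseudo-Frobenius} (PF) if $R_R$ is an injective cogenerator, and right {\it Kasch} if every simple right module embeds in $R_R$. Osofsky \cite{O} proved, by counting almost disjoint sets, that a right PF ring is semiperfect and has a finitely generated essential right socle. She also found an algebra of countable dimension which is a right cogenerator but is not right self-injective. So injectivity cannot simply be deleted from her theorem, and one would like to know how much of it is needed.

G\'omez Pardo and Guil Asensio showed that the socle of a right Kasch ring is finitely generated and essential if the ring is right extending \cite{GG2}, or if the cyclic submodules of its injective envelope $E(R_R)$ embed {\it essentially} in projective modules \cite{GG1}. The next step is to allow arbitrary embeddings. A ring is right {\it tight} (resp., right {\it $R$-tight}) if the finitely generated (resp., cyclic) submodules of $E(R_R)$ embed in $R_R$. One adds the word {\it generalized} when they are only required to embed in free modules. Guil Asensio, Sahinkaya and Srivastava \cite{GSS} proposed two conjectures, the second of which was designed to cover both Osofsky's theorem and Faith's FGF problem \cite{F2}.

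\smallskip

\noindent{\bf Conjecture~1.} A right cogenerator ring which is right $R$-tight is right PF.

\smallskip

\noindent{\bf Conjecture~2.} If $R$ is right Kasch and generalized right ($R$-)tight, then $\Soc(R_R)$ is finitely generated and essential.

\smallskip

\noindent They proved Conjecture~1 when every factor ring of $R/Z(R_R)$ has nil Jacobson radical, and Conjecture~2 when all these radicals are right T-nilpotent. Such hypotheses enter because Osofsky's method counts simple modules, and a non-essential embedding may produce elements of a radical, which no simple module detects.

In Section~2 we count two-sided ideals instead. We show that an independent family of $\kappa$ ideals in one factor ring of $R$, with $\kappa$ infinite, gives rise to an independent family of $2^\kappa$ ideals in another (Theorem~\ref{growth}). This construction does not depend on the radical, and it can be iterated. Write $\beth_0=\aleph_0$, $\beth_{n+1}=2^{\beth_n}$ and $\beth_\omega=\sup_n\beth_n$. We call a ring {\it moderate} if there is a cardinal $\mu<\beth_\omega$ such that each two-sided ideal is generated by at most $\mu$ elements. Every ring of cardinality less than $\beth_\omega$ is moderate, and so is every algebra of dimension less than $\beth_\omega$ over an arbitrary field. Our first main result, Theorem~\ref{PF}, says that

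\smallskip

\centerline{\it Conjecture~1 holds for every moderate ring.}

\smallskip

\noindent It is even enough to assume that the cyclic submodules of the minimal injective cogenerator embed in free modules. We also prove Conjecture~1, in all cardinalities, when $R/J(R)$ is a Jacobson ring.

Section~3 deals with Conjecture~2. We prove it for moderate rings whose left socle is essential or contains the right socle, and for all rings with the ascending chain condition on two-sided ideals. We prove its finitely generated form for countable rings and countably generated algebras. We have not been able to settle either conjecture for all rings.

Section~4 concerns the side on which the Kasch condition is imposed. A right self-injective right Kasch ring is right PF. The question of whether a right self-injective {\it left} Kasch ring must be right PF belongs to the circle of problems treated in \cite{NY,YZ}, and we know of no earlier answer. Our second main result, Theorem~\ref{example}, answers it in the negative:

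\smallskip

\centerline{\it there is a local right self-injective left Kasch ring with zero right socle.}

\smallskip

\noindent The opposite ring shows that ``cogenerator'' cannot be weakened to ``Kasch'' in Conjecture~1, even for uniserial rings.

All rings are associative with identity, and {\it ideal} means two-sided ideal. We write $J(R)$ for the Jacobson radical, $Z(R_R)$ for the right singular ideal, and $l(X)$ and $r(X)$ for left and right annihilators in $R$. We fix a set $\Omega$ of representatives of the simple right $R$-modules. For $S\in\Omega$, the $S$-homogeneous component of $\Soc(R_R)$ is an ideal, denoted by $H_S$. A module is finitely cogenerated when its socle is finitely generated and essential. Our general references are \cite{AF,NY} for rings and \cite{Je} for set theory.

\section{Tight cogenerator rings.}

\noindent Let $C=E(\bigoplus_{S\in\Omega}S)$ be the minimal injective cogenerator. Most of our arguments only use the following condition.
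\begin{equation}\tag{T}
\text{Every cyclic submodule of $C$ embeds in a free module.}
\end{equation}
A ring satisfying (T) is right Kasch. Conversely, if $R$ is right Kasch, then $\bigoplus_{S\in\Omega}S$ embeds in $R_R$, and so $C$ embeds in $E(R_R)$. Hence the hypotheses of either conjecture imply (T).

A cyclic module $xR$ embeds in a free module if and only if $r(x)=r(F)$ for some finite subset $F\subseteq R$. We use this without further mention. Recall that $R$ is right {\it dual} if $r(l(K))=K$ for every right ideal $K$.

\begin{lemma}\label{dual}
\begin{enumerate}
\item A ring satisfying {\rm (T)} is right dual.
\item If $R$ is right dual, $S\in\Omega$ and $x\in E(S)$, then $r(x)=r(a)$ for some $a\in R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $K$ be a right ideal and $b\notin K$. As $C$ cogenerates $R/K$, there is an $x\in C$ with $xK=0$ and $xb\neq0$. Write $r(x)=r(F)$. Then $F\subseteq l(K)$ and $Fb\ne0$, so $b\notin r(l(K))$.

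(2) We may assume that $x\neq0$. Choose $b$ with $xbR=S$. Since $b\notin r(x)$, there is an $a\in l(r(x))$ with $ab\ne0$. The homomorphism $xR\to aR$ sending $x$ to $a$ is nonzero on the essential simple submodule $S$, so it is injective.
\end{proof}

Let $K$ be an ideal. We say that a family of ideals $\{X_i\}_{i\in I}$ is {\it independent over} $K$ if each $X_i$ properly contains $K$ and the sum $\sum_i X_i/K$ is direct.

We need the following consequence of Hausdorff's theorem on independent families \cite[Lemma~7.7]{Je}: an infinite set $I$ has a family of $2^{|I|}$ nonempty subsets, none of which is covered by finitely many of the others.

\begin{theorem}\label{growth}
Let $R$ satisfy {\rm (T)} and let $\kappa$ be an infinite cardinal. If $R$ has a family of $\kappa$ ideals independent over some ideal, then it has a family of $2^\kappa$ ideals independent over some ideal.
\end{theorem}

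\begin{proof}
Let $\{X_i\}_{i\in I}$ be independent over $K$, with $|I|=\kappa$. For an element $a$ of the ideal $l(K)$, put
$$\supp(a)=\{i\in I\mid aX_i\neq0\}.$$
Clearly $\supp(a+b)\subseteq\supp(a)\cup\supp(b)$. Since each $X_i$ is two-sided, we also have $\supp(sat)\subseteq\supp(a)$ for all $s,t\in R$. Therefore, if $\mathcal I$ is an ideal of the Boolean algebra of subsets of $I$, then
$$N(\mathcal I)=\{a\in l(K)\mid \supp(a)\in\mathcal I\}$$
is an ideal of $R$.

\smallskip

{\bf Step 1.} Every subset $A\subseteq I$ is a finite union of supports.

\noindent Choose homomorphisms $f_i:X_i/K\to C$ of right modules, with $f_i\neq0$ for $i\in A$ and $f_i=0$ for $i\notin A$. By independence and the injectivity of $C$, they have a common extension $f:R/K\to C$. Let $x=f(1+K)$. Then $xK=0$, and $xX_i\neq0$ exactly when $i\in A$. By (T) we have $r(x)=r(F)$ for a finite set $F$. Thus $F\subseteq l(K)$ and $A=\bigcup_{a\in F}\supp(a)$.

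\smallskip

{\bf Step 2.} Construction of the new family.

\noindent Let $\{A_\xi\}_{\xi<2^\kappa}$ be subsets of $I$ as given by Hausdorff's theorem. Let $\mathcal I$ be the Boolean ideal generated by the sets $A_\eta\cap A_\zeta$ with $\eta\ne\zeta$. Fix $\xi$. Each of these generators is contained in some $A_\eta$ with $\eta\neq\xi$, and hence $A_\xi\notin\mathcal I$. Put
$$\mathcal I_\xi=\{B\subseteq I\mid B\setminus A_\xi\in\mathcal I\},\qquad Y_\xi=N(\mathcal I_\xi),\qquad K'=N(\mathcal I).$$
By Step~1, $A_\xi$ is a finite union of supports. All of them belong to $\mathcal I_\xi$, and at least one does not belong to $\mathcal I$. So $K'\subsetneq Y_\xi$.

\smallskip

{\bf Step 3.} The $Y_\xi$ are independent over $K'$.

\noindent Let $a\in Y_\xi\cap(Y_{\eta_1}+\dots+Y_{\eta_m})$, where all $\eta_j\neq\xi$. Up to a member of $\mathcal I$, the set $\supp(a)$ is contained both in $A_\xi$ and in $\bigcup_jA_{\eta_j}$. As $\bigcup_j(A_\xi\cap A_{\eta_j})\in\mathcal I$, we conclude that $a\in K'$.
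\end{proof}

\noindent Comparing the sizes of successive duals goes back to \cite{O}. It was used for the Loewy layers of semiprimary self-injective algebras in \cite{Io}. In Theorem~\ref{growth} there are no layers, and $R$ need not be self-injective.

\begin{corollary}\label{finite}
Let $R$ be a moderate ring satisfying {\rm (T)}. Then no factor ring of $R$ contains an infinite direct sum of nonzero ideals. In particular, $\Omega$ is finite.
\end{corollary}

\begin{proof}
Assume that such a direct sum exists. By Theorem~\ref{growth} and induction, for each $n$ there is a family of $\beth_n$ ideals independent over some ideal. Let $\mu<\beth_\omega$ be an infinite bound for the number of generators of the ideals of $R$. Choose $n$ with $\beth_n>\mu$, and let $\{X_i\}$ be the corresponding family. Each element of $\sum_iX_i$ lies in a finite subsum, and no $X_i$ lies in the sum of the others. So this ideal cannot be generated by $\mu$ elements, a contradiction.

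The last assertion follows because the $H_S$, for $S\in\Omega$, are nonzero ideals whose sum is direct.
\end{proof}

For rings of arbitrary size we have a second criterion. We say that a ring has {\it completely locally nilpotent radical} if the Jacobson radical of each of its factor rings is locally nilpotent. This holds for Jacobson rings, that is, rings in which every prime ideal is an intersection of primitive ideals, because the prime radical is always locally nilpotent. In particular it holds for von Neumann regular rings.

We will also use the following condition.
\begin{equation}\tag{L}
\text{For each $S\in\Omega$, the ideal $H_S$ contains a minimal left ideal of $R$.}
\end{equation}

\begin{proposition}\label{jacobson}
Let $R$ be right Kasch and generalized right $R$-tight. Then $\Omega$ is finite in each of the following cases:
\begin{enumerate}
\item $R/Z(R_R)$ has completely locally nilpotent radical.
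\item $R$ satisfies {\rm (L)} and $R/J(R)$ has completely locally nilpotent radical.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (1), let $X_S=H_S$. In case (2), let $X_S=T_SR$, where $T_S\subseteq H_S$ is a minimal left ideal. In both cases $X_S$ is a nonzero ideal contained in $H_S$. The ideal $L=l(\sum_SX_S)$ contains $Z(R_R)$ in the first case and $J(R)$ in the second. So $R/L$ has completely locally nilpotent radical.

For $a\in R$, put $\supp(a)=\{S\in\Omega\mid aX_S\ne0\}$. For an ultrafilter $\mathcal U$ on $\Omega$, the set
$$N_{\mathcal U}=\{a\in R\mid\supp(a)\notin\mathcal U\}$$
is a proper ideal containing $L$. Define $J_{\mathcal U}$ by $J_{\mathcal U}/N_{\mathcal U}=J(R/N_{\mathcal U})$.

Given $A\subseteq\Omega$, extend the projection of $\Soc(R_R)$ onto $\bigoplus_{S\in A}H_S$ to a homomorphism $R\to E(R_R)$. Its image embeds in a free module. So there is a finite set $F_A\subseteq R$ such that
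$$F_AH_S=0\ \text{ for }S\notin A,\qquad r(F_A)\cap H_S=0\ \text{ for }S\in A.$$

We claim that $F_A\subseteq J_{\mathcal U}$ if and only if $A\notin\mathcal U$. If $A\notin\mathcal U$, then $F_A\subseteq N_{\mathcal U}$. Suppose that $A\in\mathcal U$, and let $S\in A$ and $0\neq h\in X_S$. By induction on $m$, there is a product $w$ of $m$ elements of $F_A$ with $wh\neq0$. Thus, for each $m$, the supports of these finitely many products cover $A$, and one of the supports belongs to $\mathcal U$. So the nonunital subring generated by $F_A$ is not nilpotent modulo $N_{\mathcal U}$. Since $J_{\mathcal U}/N_{\mathcal U}$ is locally nilpotent, the claim follows.

Hence $J_{\mathcal U}$ determines $\mathcal U$. If $\kappa=|\Omega|$ were infinite, there would be $2^{2^\kappa}$ ultrafilters on $\Omega$, by Posp\'\i\v sil's theorem \cite[Theorem~7.6]{Je}. But each $J_{\mathcal U}$ is an intersection of annihilators of members of $\Omega$, and there are at most $2^\kappa$ such intersections.
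\end{proof}

We can now prove our result on Conjecture~1.

\begin{theorem}\label{PF}
Let $R$ be a moderate ring. Then the following conditions are equivalent:
\begin{enumerate}
\item $R$ is right PF.
\item $R_R$ is a cogenerator and $R$ is right $R$-tight.
\item $R_R$ is a cogenerator and $R$ is generalized right $R$-tight.
\item $R_R$ is a cogenerator and $R$ satisfies {\rm (T)}.
\end{enumerate}
Conditions {\rm (1), (2)} and {\rm (3)} are also equivalent for any ring $R$ such that $R/J(R)$ or $R/Z(R_R)$ has completely locally nilpotent radical.
\end{theorem}

\begin{proof}
The implications $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$ hold for every ring. For the converses, assume that $R_R$ is a cogenerator. Each $E(S)$ then embeds in $R_R$, so $E(S)\cong e_SR$ for an idempotent $e_S$.

We first check (L). Let $s$ generate $\Soc(e_SR)$ and suppose that $as\neq0$. Left multiplication by $a$ is then a monomorphism $e_SR\to R$. It splits, since $e_SR$ is injective, and so $bas=s$ for some $b\in R$. Thus $Rs\subseteq H_S$ is a minimal left ideal.

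It follows that $\Omega$ is finite in both situations of the theorem. This is Corollary~\ref{finite} if $R$ is moderate and (4) holds. It is Proposition~\ref{jacobson} if (3) holds together with one of the hypotheses on radicals.

The remaining argument is classical. The projective module $e_SR$ has a local endomorphism ring, so it is the projective cover of a simple module $\pi(S)\in\Omega$. By the uniqueness of projective covers, $\pi:\Omega\to\Omega$ is injective, and hence bijective. So the finitely generated projective module $\bigoplus_{S\in\Omega}e_SR$ maps onto every simple module, and it is therefore a generator. Since it is injective, so is $R_R$.
\end{proof}

\begin{remark}\rm
Osofsky's algebra mentioned in the introduction is moderate, so (T) cannot be omitted from condition (4). The bound $\beth_\omega$ comes from the proof of Corollary~\ref{finite}. The families obtained there for different $n$ are independent over different ideals, and we do not know how to merge them into a single family of size $\beth_\omega$.
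\end{remark}

\section{The socle of a tight Kasch ring.}

\noindent Our results on Conjecture~2 rest on the following observation.

\begin{lemma}\label{criterion}
Assume that for each maximal ideal $M$ of $R$ there is an $a\notin M$ such that $aR$ is finitely cogenerated. Then $R_R$ is finitely cogenerated.
\end{lemma}

\begin{proof}
The elements $a$ with $aR$ finitely cogenerated generate $R$ as an ideal. Write $1=\sum_{i=1}^ns_ia_it_i$ with such elements $a_i$. Then $b\mapsto(a_it_ib)_i$ embeds $R_R$ in $\bigoplus_{i=1}^na_iR$.
\end{proof}

A right Kasch ring satisfies (L) if $\Soc({}_RR)$ is essential in ${}_RR$, and also if $\Soc(R_R)\subseteq\Soc({}_RR)$. The latter inclusion holds in every right mininjective ring \cite[Theorem~2.21]{NY}. So the next theorem applies to all these rings.

\begin{theorem}\label{socle}
Let $R$ be a right Kasch generalized right $R$-tight ring satisfying {\rm (L)}. Assume that $R$ is moderate, or that $R/J(R)$ or $R/Z(R_R)$ has completely locally nilpotent radical. Then $\Soc(R_R)$ is finitely generated and essential.
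\end{theorem}

\begin{proof}
By Corollary~\ref{finite} or Proposition~\ref{jacobson}, $n=|\Omega|$ is finite. So $R$ has at most $n$ right primitive ideals.

For $S\in\Omega$, choose a minimal left ideal $T_S\subseteq H_S$ and put $P_S=l(T_S)$. This ideal is left primitive, so it is prime and $J(R/P_S)=0$. Thus $P_S$ is a finite intersection of right primitive ideals. Being prime, it is one of them.

Choose $0\ne t\in T_S$. Since $tR$ is a direct sum of copies of $S$, there is an $x\in E(S)$ with $xt\neq0$. Moreover $xH_{S'}=0$ for $S'\neq S$. By Lemma~\ref{dual} there is an $a_S\in R$ with $r(a_S)=r(x)$. Then $a_SR\cong xR$ is finitely cogenerated, $a_S\notin P_S$, and $a_S\in P_{S'}$ for $S'\neq S$.

Hence the $P_S$ are $n$ distinct right primitive ideals, and there are no others. In particular, each maximal ideal is some $P_S$, and Lemma~\ref{criterion} applies.
\end{proof}

Johns \cite{Jo} showed that a right noetherian right dual ring has essential right socle, and this gives the noetherian case of Conjecture~2 in \cite{GSS}. The chain condition is only needed for two-sided ideals.

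\begin{theorem}\label{acc}
Let $R$ be a right dual ring with the ascending chain condition on ideals. Then $\Soc(R_R)$ is finitely generated and essential. In particular, Conjecture~2 holds for rings with the ascending chain condition on ideals.
\end{theorem}

\begin{proof}
The map $I\mapsto l(I)$ is injective and reverses inclusions. So the modular lattice of ideals also satisfies the descending chain condition, and it has finite length. The image under $l$ of a maximal chain is a chain of the same length, and is therefore maximal. Hence $l$ sends maximal ideals to minimal ideals, and minimal ideals to maximal ideals.

The ring is right Kasch by Lemma~\ref{dual}(2). As the sum of the ideals $H_S$ is direct, $\Omega$ is finite. So there are finitely many maximal ideals, and the injective map $M\mapsto l(l(M))$ permutes them. Thus each maximal ideal has the form $M=l(I)$ with $I\neq0$.

Choose $S\in\Omega$ and $x\in E(S)$ with $xI\ne0$, and then $a\in R$ with $r(a)=r(x)$. We have $a\notin M$, and $aR$ is finitely cogenerated. Now apply Lemma~\ref{criterion}. The last assertion follows from Lemma~\ref{dual}(1).
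\end{proof}

Lawrence \cite{La} proved that countable right self-injective rings are quasi-Frobenius. The method of summing along a chain of annihilators also works when homomorphisms extend only to $E(R_R)$.

\begin{theorem}\label{countable}
Let $R$ be a ring of cardinality less than $2^{\aleph_0}$, or a countably generated algebra over a field. Assume that $R$ is right Kasch and that every $2$-generated submodule of $E(R_R)$ embeds in a free module. Then $R$ is right noetherian, and $\Soc(R_R)$ is finitely generated and essential.
\end{theorem}

\begin{proof}
The ring is right dual, so by Theorem~\ref{acc} it suffices to show that it is right noetherian. Suppose that $K_0\subsetneq K_1\subsetneq\cdots$ are right ideals, with union $K$. Choose $z_n\in l(K_n)$ and $u_n\in K_{n+1}$ with $z_nu_n\ne0$.

For a sequence $\lambda=(\lambda_n)$ of central elements, the rule $u\mapsto\sum_n\lambda_nz_nu$ defines a homomorphism $K\to R$, since each sum is finite. It is left multiplication by some $x\in E(R_R)$. Embed $R+xR$ in some $R^m$, and let $c,d\in R^m$ be the images of $1$ and $x$. Then $r(c)=0$, and
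\begin{equation}\label{rec}
du_n=\sum_{i=0}^n\lambda_i\,cz_iu_n,\qquad cz_nu_n\neq0\qquad\text{for all }n\geq0.
\end{equation}

If all $\lambda_n$ belong to $\{0,1\}$, then \eqref{rec} determines $\lambda$ recursively from the pair $(c,d)$. So there are at least $2^{\aleph_0}$ such pairs, and $|R|\geq2^{\aleph_0}$.

It remains to treat a countably generated algebra over an uncountable field $k$. Fix a countable basis of $R$. Let $k_0\subseteq k$ be a countable subfield containing the structure constants and the coordinates of all the $z_n$ and $u_n$. Choose the $\lambda_n\in k$ algebraically independent over $k_0$. The coordinates of the corresponding $c$ and $d$ lie in a finitely generated field extension $k_1$ of $k_0$. By \eqref{rec} and induction, every $\lambda_n$ lies in $k_1$. This is impossible, because $k_1$ has finite transcendence degree over $k_0$.
\end{proof}

\section{A left Kasch right self-injective ring which is not PF.}

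\noindent Our examples are trivial extensions in which one of the two actions is twisted. Self-injective trivial extensions appear in \cite{O} and were characterized by Faith \cite{F1}. One-sided examples of a different kind were given by Osofsky \cite{O2} and by Dischinger and M\"uller \cite{DM}. The ingredient used here is a maximal valuation domain which is isomorphic to a proper localization of itself.

We need two classical facts; see \cite{FS,Ma}. First, the valuation ring of a Hahn series field is a maximal valuation domain. Second, let $O$ be a maximal valuation domain with maximal ideal $\m\neq0$ and quotient field $Q$. Then $Q/\m$ is an injective $O$-module, and each of its endomorphisms is multiplication by a unique element of $O$.

Let $G=\bigoplus_{i\in\mathbb Z}\mathbb Zg_i$, ordered so that the sign of a nonzero element is the sign of its nonzero coefficient of largest index. Let $k$ be a field, and let $Q=k((G))$ be the field of series $\sum c_gt^g$ with well-ordered support. For $j\in\mathbb Z$, put
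$$G_j=\bigoplus_{i<j}\mathbb Zg_i,\qquad G^j=\bigoplus_{i\geq j}\mathbb Zg_i.$$
A subset of $G$ is well-ordered if and only if its projection to $G^j$ and all the fibres of this projection are well-ordered. So $Q$ is also the Hahn series field with coefficients in $k((G_j))$ and exponents in $G^j$. Let $O_j$ be the corresponding maximal valuation domain, and let $\m_j$ be its maximal ideal.

A nonzero series lies in $O_j$ exactly when its least exponent is nonnegative modulo $G_j$. Setting $t_j=t^{g_j}$, we get
$$t_j\in\m_j,\qquad O_{j+1}=O_j[t_j^{-1}]\supsetneq O_j.$$
Finally, the order automorphism $g_i\mapsto g_{i+1}$ of $G$ induces an automorphism $\sigma$ of $Q$ with
$$\sigma(O_j)=O_{j+1},\qquad\sigma(\m_j)=\m_{j+1}.$$

Let $(j,\tau)$ be one of the pairs $(1,\sigma)$ and $(0,\sigma^{-1})$, and put $W=Q/\m_j$. In both cases $O_0$ and $\tau(O_0)$ are subrings of $O_j$. So we may define a ring $R_j=O_0\oplus W$ by
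$$(a,w)(a',w')=(aa',\ \tau(a)w'+wa').$$

\begin{lemma}\label{envelope}
The ring $R_j$ is local, with radical $\m_0\oplus W$, and it is left and right uniserial. Its right injective envelope is the group $E=O_j\oplus W$ with the action
\begin{equation}\label{action}
[b,w](a',w')=[b\tau(a'),\ bw'+wa'],
\end{equation}
where $R_j$ is embedded in $E$ by $(a,w)\mapsto[\tau(a),w]$.
\end{lemma}

\begin{proof}
The ideal $W$ has square zero and $R_j/W\cong O_0$. So $R_j$ is local with the stated radical.

We have $bW=W$ for every nonzero $b\in O_j$. Hence a one-sided ideal of $R_j$ either contains $W$ or is contained in it. The ideals of $O_0$ form a chain. So do the submodules of $W$ over either of the valuation rings $O_0$ and $\tau(O_0)$ of $Q$. Thus $R_j$ is uniserial on both sides.

Since $O_j$ is a localization of $O_0$, the module $W$ is injective over $O_0$, and its $O_0$-endomorphisms are $O_j$-linear. View $R_j$ as a right module over its subring $O_0$. The coinduced right $R_j$-module $\Hom_{O_0}(R_j,W)$, with action $(\varphi s)(s')=\varphi(ss')$, is then injective. Each of its elements can be written uniquely as
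$$[b,w]:(a',w')\longmapsto bw'+wa',\qquad b\in O_j,\ w\in W,$$
and in these coordinates the action is \eqref{action}.

The stated embedding is the homomorphism $s\mapsto[1,0]s$. Its image contains $[0,W]$. If $b\neq0$, then $[b,w](0,W)=[0,W]$. So the image is essential.
\end{proof}

\begin{theorem}\label{example}
The local ring $R_1$ is right self-injective and left Kasch. Its left socle is simple and essential, and its right socle is zero. In particular, $R_1$ is neither right Kasch nor right PF.
\end{theorem}

\begin{proof}
Since $\sigma(O_0)=O_1$, the embedding of Lemma~\ref{envelope} is onto. So $R_1$ is right self-injective.

Let $s=(0,1+\m_1)$. As $\sigma(\m_0)=\m_1$, we have $J(R_1)s=0$. So $R_1s$ is a minimal left ideal, and the local ring $R_1$ is left Kasch. This left ideal is essential because $R_1$ is left uniserial.

The element $(t_0,0)$ lies in $J(R_1)$, so right multiplication by it annihilates the right socle. On the other hand, $t_0$ is a unit of $O_1$ and therefore acts bijectively on $W$. Hence the map $(a,w)\mapsto(a,w)(t_0,0)=(at_0,wt_0)$ is injective. So the right socle is zero.
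\end{proof}

\begin{proposition}\label{opposite}
The ring $R_0$ is isomorphic to the opposite ring of $R_1$. It is right Kasch and right tight, but it is not right self-injective and its left socle is zero.
\end{proposition}

\begin{proof}
The map $(a,w)\mapsto(a,\sigma^{-1}(w))$ is an anti-isomorphism $R_1\to R_0$. So $R_0$ is right Kasch with zero left socle, by Theorem~\ref{example}.

By Lemma~\ref{envelope}, $R_0$ is the submodule $O_{-1}\oplus W$ of its injective envelope $E=O_0\oplus W$. This submodule is proper, so $R_0$ is not right self-injective.

Since $t_{-1}$ is a unit of $O_0$, formula \eqref{action} shows that $[b,w]\mapsto[t_{-1}b,t_{-1}w]$ is an automorphism of the module $E$. As $O_0=O_{-1}[t_{-1}^{-1}]$, a suitable power of this automorphism sends any given finite subset of $E$ into $O_{-1}\oplus W$. So every finitely generated submodule of $E$ embeds in $R_0$.
\end{proof}

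\begin{remark}\rm
By Proposition~\ref{opposite} and Lemma~\ref{dual}, every left ideal of $R_1$ is an annihilator. Thus even a right self-injective left dual ring need not be right PF.

If $k$ is countable, then $R_0$ has cardinality $2^{\aleph_0}$. It is not right noetherian, as the right ideals $(0,\,t_0^{-n}O_0/\m_0)$ form a strictly ascending chain. So the bound $2^{\aleph_0}$ is sharp for the noetherian conclusion of Theorem~\ref{countable}. The same ring shows that ``cogenerator'' cannot be replaced by ``Kasch'' in Theorem~\ref{PF}, and that (L) does not follow from the hypotheses of Conjecture~2. It does satisfy the conclusion of that conjecture.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AF} F. W. Anderson and K. R. Fuller, {\it Rings and Categories of Modules}, 2nd ed., Springer, New York, 1992.

\bibitem{DM} F. Dischinger and W. M\"uller, Left PF is not right PF, {\it Comm. Algebra} {\bf 14} (1986), 1223--1227.

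\bibitem{F1} C. Faith, Self-injective rings, {\it Proc. Amer. Math. Soc.} {\bf 77} (1979), 157--164.

\bibitem{F2} C. Faith, Embedding modules in projectives: a report on a problem, Lecture Notes in Math. {\bf 951}, Springer, Berlin, 1982, 21--40.

\bibitem{FS} L. Fuchs and L. Salce, {\it Modules over Non-Noetherian Domains}, Amer. Math. Soc., Providence, 2001.

\bibitem{GG1} J. L. G\'omez Pardo and P. A. Guil Asensio, Essential embedding of cyclic modules in projectives, {\it Trans. Amer. Math. Soc.} {\bf 349} (1997), 4343--4353.

\bibitem{GG2} J. L. G\'omez Pardo and P. A. Guil Asensio, Rings with finite essential socle, {\it Proc. Amer. Math. Soc.} {\bf 125} (1997), 971--977.

\bibitem{GSS} P. A. Guil Asensio, S. Sahinkaya and A. K. Srivastava, New characterizations of pseudo-Frobenius rings and a generalization of the FGF conjecture, arXiv:1503.07815.

\bibitem{Io} M. C. Iovanov, Semiprimary selfinjective algebras with at most countable dimensional Jacobson quotient are QF, {\it Proc. Amer. Math. Soc.} {\bf 143} (2015).

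\bibitem{Je} T. Jech, {\it Set Theory}, 3rd millennium ed., Springer, Berlin, 2003.

\bibitem{Jo} B. Johns, Annihilator conditions in Noetherian rings, {\it J. Algebra} {\bf 49} (1977), 222--224.

\bibitem{La} J. Lawrence, A countable self-injective ring is quasi-Frobenius, {\it Proc. Amer. Math. Soc.} {\bf 65} (1977), 217--220.

\bibitem{Ma} E. Matlis, Injective modules over Pr\"ufer rings, {\it Nagoya Math. J.} {\bf 15} (1959), 57--69.

\bibitem{NY} W. K. Nicholson and M. F. Yousif, {\it Quasi-Frobenius Rings}, Cambridge Tracts in Math. {\bf 158}, Cambridge Univ. Press, 2003.

\bibitem{O} B. L. Osofsky, A generalization of quasi-Frobenius rings, {\it J. Algebra} {\bf 4} (1966), 373--387.

\bibitem{O2} B. L. Osofsky, A semiperfect one-sided injective ring, {\it Comm. Algebra} {\bf 12} (1984), 2037--2041.

\bibitem{YZ} M. F. Yousif and Y. Zhou, Pseudo-Frobenius rings: characterizations and questions, {\it Comm. Algebra} {\bf 31} (2003), 4473--4484.

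\end{thebibliography}

\end{document}
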